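# Collapse and stability of two-dimensional Bose–Fermi mixtures with contact attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the stability problem for $N$ bosons and $M$ fermions in the plane with a zero-range attraction between the two species, for arbitrary masses. Without repulsion the mixture collapses: once $M$ exceeds a multiple of $\sqrt N$, its binding energy is $\exp((c+o(1))\sqrt N)$ with an explicit constant $c$. No repulsion of order $|x|^{-s}$ with $s<2$ prevents this. In contrast, hard disks of any diameter $b>0$ between the bosons restore stability of the second kind. As $b\to0$, the binding energy per particle is then $\exp((\kappa+o(1))\sqrt{\log(1/b)})$, where $\kappa=(m_{\rm B}+m_{\rm F})/\sqrt{m_{\rm B}m_{\rm F}}$.

*Keywords:* point interactions; Bose–Fermi mixtures; stability of matter; Townes soliton.

## 1. Introduction

A quantum system is stable of the second kind if its ground-state energy is bounded below by a constant times the number of particles. Whether this holds depends on the statistics. For Coulomb forces, Dyson and Lenard [DL] showed that it suffices for the charges of one sign to be fermions.

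In two dimensions, the universal model of a short-range attraction is the contact interaction. Dell'Antonio, Figari, and Teta [DFT] constructed its many-body Hamiltonian, and Griesemer and Hofacker [GH] derived it from short-range potentials. For particles of a single statistics, the behavior at large particle number was found recently. Frank and Seiringer [FS] proved that the binding energy of $N$ bosons grows exponentially in $N$, at the rate predicted by Rajeev and by Hammer and Son. Goto [Go] proved that two species of fermions with equal masses are stable of the second kind.

The mixed case has remained open. Perturbation theory indicates that a planar Bose–Fermi mixture is mechanically unstable unless the bosons repel each other. Cordioli, Pisani, and Pieri [CPP] study how much repulsion is needed within a variational approximation, and self-bound Bose–Fermi liquids were predicted in [R+]. To our knowledge, the best rigorous upper bound on the energy was the linear one given by separated dimers. The best lower bound was $-e^{C(N+M)}$, which for equal masses follows from [FS] by letting all pairs attract.

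We show that Fermi statistics for one species does not give stability, and we find the sharp rate of collapse. We then prove that an arbitrarily small hard core does give stability, and we find the sharp dependence of the energy per particle on its size.

## 2. Main results

We consider $N$ bosons of mass $m_{\rm B}$ and $M$ spinless fermions of mass $m_{\rm F}$ in $\mathbb R^2$, with formal Hamiltonian

$$-\sum_{i=1}^N\frac{\Delta_{x_i}}{2m_{\rm B}}-\sum_{j=1}^M\frac{\Delta_{y_j}}{2m_{\rm F}}-g\sum_{i,j}\delta(x_i-y_j).$$

The precise definition is given in Section 3.1. Energies are measured in units of the dimer binding energy. We write $E_b(N,M)$ for the ground-state energy when the bosons are kept at mutual distances larger than $b\ge0$. Set

$$\mu:=\frac{m_{\rm B}m_{\rm F}}{m_{\rm B}+m_{\rm F}},\qquad \kappa:=\frac{m_{\rm B}+m_{\rm F}}{\sqrt{m_{\rm B}m_{\rm F}}}.$$

Let $a_*\approx11.70$ be the sharp constant in the Gagliardo–Nirenberg inequality

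$$a_*\|u\|_4^4\le2\|u\|_2^2\|\nabla u\|_2^2,\qquad u\in H^1(\mathbb R^2).\tag{2.1}$$

Equality holds for the Townes soliton, which is positive and bounded [W].

### 2.1. Part I: Collapse

**Theorem 2.1.** *Let $M_N:=\sqrt{a_*m_{\rm F}N/(4\pi m_{\rm B})}$. For all sufficiently large $N$ and all $M\ge M_N$,*

$$\Big|\log|E_0(N,M)|-\kappa\sqrt{4\pi N/a_*}\Big|\le CN^{3/8}\log N .$$

*The upper bound on $\log|E_0(N,M)|$ holds for every $M\geq1$.*

For equal masses, this says that $0.97\sqrt N$ fermions already produce the binding energy $\exp(2.07\ldots\times\sqrt N)$. Further fermions do not change the rate.

The collapse is insensitive to soft repulsion, including Coulomb repulsion.

**Theorem 2.2.** *Let $0\le v(x)\le C(1+|x|^{-s})$ with $0<s<2$. Let $E^v(N,M)$ be the ground-state energy after adding the pair potential $v$ between the bosons, or between all particles. Then $E^v(N,N)/E_0(N,N)\to1$ as $N\to\infty$.*

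### 2.2. Part II: Stability

Define the maximal binding energy per particle by

$$\mathfrak e(b):=\sup_{N,M\ge1}\frac{|E_b(N,M)|}{N+M}.$$

**Theorem 2.3.** *For every $b>0$ we have $\mathfrak e(b)<\infty$. Moreover,*

$$\lim_{b\to0}\frac{\log\mathfrak e(b)}{\sqrt{\log(1/b)}}=\kappa .$$

*The same asymptotics hold for the thermodynamic limit $\lim_{N\to\infty}|E_b(N,N)|/(2N)$.*

The constants have the following heuristic meaning. At energy scale $e^L$, the contact interaction acts as a coupling $g=2\pi/(\mu L)$. For a boson orbital $u$ and a fermion density $\rho$, the mean-field energy is

$$\frac N{2m_{\rm B}}\|\nabla u\|_2^2+\frac{\pi N^2}{m_{\rm B}\log(1/b)}\|u\|_4^4+\frac\pi{m_{\rm F}}\|\rho\|_2^2-gN\int|u|^2\rho .$$

Theorems 2.1 and 2.3 give the largest $L$ for which this can be negative, when the first and the second term dominate, respectively. Without the second term, this is the functional of Givois, Tononi, and Petrov [GTP] for heavy fermions bound by one light atom. For equal masses, the value $L=2\sqrt{\log(1/b)}$ is the scale of the perturbative threshold of mechanical stability quoted in [CPP, Eq. (36)]. Our results concern the energy and make no claim about the compressibility.

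### 2.3. Outline and notation

Section 3 defines the model. Section 4 states the two main estimates and derives the lower bounds on the energy from them. These estimates are proved in Sections 5 and 6. Section 7 proves stability, Section 8 constructs trial states, and Section 9 proves Theorem 2.2.

Constants $C,c>0$ depend only on the masses and on functions that have been fixed. Constants $C_\epsilon$ may also depend on $\epsilon$. For $0<b<1$ we write $\beta:=\log(1/b)$.

## 3. Preliminaries

### 3.1. The quadratic form

Let $H_0=T_{\rm B}+T_{\rm F}$ be the kinetic energy, let $G_\lambda:=(H_0+\lambda)^{-1}$, and let $p^{\rm B}_t,p^{\rm F}_t$ be the one-particle heat kernels. For $\sigma=(i,j)$, let $\tau_\sigma$ be restriction to the plane $\{x_i=y_j=z\}$. Let $h$ be the free Hamiltonian on this plane, where $z$ carries the mass $m_{\rm B}+m_{\rm F}$. Multiplying two heat kernels gives

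$$\tau_\sigma e^{-tH_0}\tau_\sigma^*=\frac{\mu}{2\pi t}e^{-th}.\tag{3.1}$$

A *charge* is a family $\xi=(\xi_\sigma)$ of $L^2$ functions on these planes, and $\tau^*\xi:=\sum_\sigma\tau_\sigma^*\xi_\sigma$. For $\alpha\in\mathbb R$ and $\lambda>0$, set

$$\Gamma_\lambda[\xi]:=\frac\mu{2\pi}\sum_\sigma\langle\xi_\sigma,(\log(h+\lambda)-\alpha)\xi_\sigma\rangle-\sum_{\sigma\ne\sigma'}\langle\xi_\sigma,\tau_\sigma G_\lambda\tau_{\sigma'}^*\xi_{\sigma'}\rangle .\tag{3.2}$$

The form $\mathcal F^\alpha$ is defined on functions $\Psi=\Phi+G_\lambda\tau^*\xi$, with $\Phi\in H^1$ and the first sum in (3.2) finite, by

$$\mathcal F^\alpha[\Psi]+\lambda\|\Psi\|^2=\|(H_0+\lambda)^{1/2}\Phi\|^2+\Gamma_\lambda[\xi].\tag{3.3}$$

We use the following facts from [DFT, GH]. They hold for any set of interacting pairs.

- **(F1)** The second sum in (3.2) is a bounded form on charges.
- **(F2)** $\mathcal F^\alpha$ is closed, bounded below, and independent of $\lambda$. The charge of $\Psi$ is the unique $\xi$ with $(H_0+\lambda)\Psi-\tau^*\xi\in H^{-1}$.
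- **(F3)** The associated operator $\mathscr H$ is the norm resolvent limit of Schrödinger operators $\mathscr H_k$ with bounded pair potentials. The $\mathscr H_k$ are bounded below uniformly in $k$.

We call $\Psi$ *admissible* if it is symmetric in $X=(x_i)$ and antisymmetric in $Y=(y_j)$. Its charge then has the form

$$\xi_{ij}=(NM)^{-1/2}(-1)^{j-1}\eta(z;\widehat X_i,\widehat Y_j),\qquad\|\eta\|=\|\xi\|,\tag{3.4}$$

where $\eta(z;\cdot)$ is admissible for $N-1$ bosons and $M-1$ fermions.

Let $\Omega_b:=\{|x_i-x_l|>b\ \text{for all } i\ne l\}$. Let $E^\alpha_b(N,M)$ be the infimum of $\mathcal F^\alpha$ over normalized admissible functions that vanish outside $\Omega_b$. The dimer energy is $-e^\alpha$, so $E_b=E_b^0$. The energy is nondecreasing in $b$, and

$$\mathcal F^\alpha[\Psi]=\mathcal F^0[\Psi]-\frac{\mu\alpha}{2\pi}\|\xi\|^2,\qquad E_b^\alpha=e^\alpha E_{be^{\alpha/2}},\tag{3.5}$$

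the second identity following by dilation.

### 3.2. Localization

Write $|\nabla\chi|_m^2:=\sum_i|\nabla_{x_i}\chi|^2/2m_{\rm B}+\sum_j|\nabla_{y_j}\chi|^2/2m_{\rm F}$.

**Lemma 3.1.** *Let $\chi$ be real and smooth, and bounded together with its first two derivatives. Multiplication by $\chi$ preserves the domain of $\mathcal F=\mathcal F^\alpha$ and multiplies the charge by $\chi$. Moreover,*

$$\mathcal F[\chi\Psi]\le\operatorname{Re}\mathcal F[\chi^2\Psi,\Psi]+\int|\nabla\chi|_m^2|\Psi|^2.\tag{3.6}$$

*If such functions satisfy $\sum_a\chi_a^2=1$, with $\sum_a|\nabla\chi_a|_m^2$ bounded, then*

$$\sum_a\mathcal F[\chi_a\Psi]\le\mathcal F[\Psi]+\int\sum_a|\nabla\chi_a|_m^2|\Psi|^2.\tag{3.7}$$

*Proof.* For $\Psi\in D(\mathscr H)$ and large $\lambda$, put $\Psi_k:=(\mathscr H_k+\lambda)^{-1}(\mathscr H+\lambda)\Psi$. Then $\Psi_k\to\Psi$ and $\mathscr H_k\Psi_k\to\mathscr H\Psi$. For $\mathscr H_k$, (3.6) is the IMS identity. By resolvent convergence, $\mathcal F[\chi\Psi]$ is at most the lower limit of the $\mathscr H_k$-energies of $\chi\Psi_k$. This proves (3.6), and hence (3.7), on $D(\mathscr H)$.

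Since $\mathcal F$ is closed, (3.7) extends to the form domain. It shows that multiplication by $\chi$ is bounded there, so (3.6) extends as well. The statement on charges follows from (F2), because $[H_0,\chi]\Psi\in H^{-1}$. ∎

In particular, if $\Psi$ vanishes near $\{x_i=y_j\}$, then $\xi_{ij}=0$ and this pair can be removed from the interaction. By (F3), a Hamiltonian with interactions only within disjoint groups is the sum of the Hamiltonians of the groups. Cutting off trial states and placing them far apart therefore gives

$$E_b(N+N',M+M')\le E_b(N,M)+E_b(N',M'),\tag{3.8}$$

where $E_b(N,0)=E_b(0,M)=0$.

### 3.3. Charges in the presence of hard disks

Let $H_b$ be the kinetic energy on $H^1$ functions that vanish outside $\Omega_b$. It is the monotone limit of $H_0+V_k$, where $V_k:=k\sum_{i<l}\mathbf 1(|x_i-x_l|\le b)$. By the Feynman–Kac formula, the heat kernels of $H_0+V_k$ decrease to that of $H_b$ and lie between zero and the free kernel.

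Set $G^b_\lambda:=(H_b+\lambda)^{-1}$ and

$$o_t[\xi]:=\sum_{\sigma\ne\sigma'}\langle\xi_\sigma,\tau_\sigma e^{-tH_b}\tau^*_{\sigma'}\xi_{\sigma'}\rangle,\qquad\omega_b(N,M):=\sup\int_0^\infty e^{-t}|o_t[\xi]|\,dt,$$

where the supremum is over unit charges of the form (3.4).

**Lemma 3.2.** *Let $\Psi$ be admissible and vanish outside $\Omega_b$. For $\lambda\ge1$, the function $\Phi_\lambda:=\Psi-G_\lambda^b\tau^*\xi$ lies in the form domain of $H_b$, and*

$$\mathcal F^\alpha[\Psi]+\lambda\|\Psi\|^2\ge\|(H_b+\lambda)^{1/2}\Phi_\lambda\|^2+\Big(\frac\mu{2\pi}(\log\lambda-\alpha)-\omega_b\Big)\|\xi\|^2.\tag{3.9}$$

*For $\lambda'>\lambda$,*

$$\|(H_b+\lambda)^{1/2}(\Phi_{\lambda'}-\Phi_\lambda)\|^2+(\lambda'-\lambda)\|\Psi-\Phi_{\lambda'}\|^2\le\Big(\frac\mu{2\pi}\log\frac{\lambda'}\lambda+\omega_b\Big)\|\xi\|^2.\tag{3.10}$$

*Proof.* Let $R_k:=(H_0+V_k+\lambda)^{-1}$. Since $V_k\Psi=0$, the resolvent identity turns the right-hand side of (3.3) into

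$$\|(H_0+V_k+\lambda)^{1/2}(\Psi-R_k\tau^*\xi)\|^2+\Gamma_\lambda[\xi]+\langle\xi,\tau(G_\lambda-R_k)\tau^*\xi\rangle .$$

The diagonal entries of the last term are nonnegative. Its off-diagonal entries replace $G_\lambda$ by $R_k$ in (3.2). Now let $k\to\infty$. Dominated convergence, justified by (F1), and lower semicontinuity give (3.9).

For $D:=G_\lambda^b-G_{\lambda'}^b$ we have $(H_b+\lambda)D^2+(\lambda'-\lambda)(G^b_{\lambda'})^2=D$. Hence the left-hand side of (3.10) equals

$$\int_0^\infty(e^{-\lambda t}-e^{-\lambda't})\langle\xi,\tau e^{-tH_b}\tau^*\xi\rangle\,dt .$$

The diagonal part of the inner product is at most $\mu\|\xi\|^2/(2\pi t)$, by (3.1) and domination of kernels. This gives (3.10). ∎

### 3.4. Energies in a square

Consider a square $Q$ with Neumann boundary conditions. Counting lattice points shows that the energy of $n$ fermions in $Q$ is at least

$$\frac{\pi}{m_{\rm F}|Q|}(n^2-Cn^{3/2}).\tag{3.11}$$

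For $k$ bosons with hard cores of diameter $a$, put $y:=ka^2/|Q|$. Lieb and Yngvason [LY] (see also [LSY]) proved that the energy is at least

$$\frac{2\pi k^2}{m_{\rm B}|Q||\log y|}\big(1-C|\log y|^{-1/5}\big),$$

provided that $y$ is small and $k\ge C|\log y|^{1/5}$.

For cores of diameter $b$ and $k\geq C$, packing forces $kb^2\le C|Q|$. We may therefore apply this bound with $a$ a small multiple of $b$. If $Q$ has side at most $\ell$, the energy of $k$ bosons is thus at least

$$\frac{2\pi(1-\epsilon)}{m_{\rm B}\,\mathcal L\,|Q|}\big(k-C\mathcal L^{1/5}\big)_+^2,\qquad\mathcal L:=C_\epsilon+\log_+(\ell^2/b^2).\tag{3.12}$$

## 4. Proof ideas for the lower bounds

Taking $\log\lambda=\alpha+2\pi\omega_b/\mu$ in (3.9) gives

$$E_b^\alpha(N,M)\ge-\exp(\alpha+2\pi\omega_b(N,M)/\mu),\qquad\alpha\ge0.\tag{4.1}$$

We therefore need to bound $\omega_b$. Set

$$\gamma_t(x):=p^{\rm B}_{t/2}*p^{\rm F}_{t/2}(x)=\frac\mu{\pi t}e^{-\mu|x|^2/t},\qquad\mathcal W_t:=\sum_{i,j}\gamma_t(x_i-y_j).$$

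The first estimate reduces the problem to a form bound for this regular potential.

**Proposition 4.1.** *Let $\Lambda\ge1$. Suppose that $e^{-t}\mathcal W_t\le\Lambda H_b+t^{-1}$ for all $t>0$, on admissible functions of $N-1$ bosons and $M-1$ fermions. Then $\omega_b(N,M)\le\Lambda+C\log(2N\Lambda)$.*

For bosons alone, a Cauchy–Schwarz reduction of this type and the logarithmic bound on the three-particle terms are due to Frank and Seiringer [FS, Section 4]. Their proof uses positivity in Fourier space, which is not available for fermions or hard disks. We work with Brownian paths instead.

The second estimate is a mean-field inequality with the sharp constant.

**Proposition 4.2.** *There is $\epsilon_0>0$ such that the following holds. Let $0<\epsilon\le\epsilon_0$, $t>0$, $J\in\mathbb N$, and $\ell:=2^J\epsilon\sqrt{t/\mu}$. On admissible functions of at most $N$ bosons and any number of fermions,*

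$$\mathcal W_t\le\big((1+C\epsilon)\Lambda_b+C\epsilon^{-3}J\big)H_b+C\epsilon^{-2}N\ell^{-2},\tag{4.2}$$

*where*

$$\Lambda_0:=\sqrt{\frac{m_{\rm B}m_{\rm F}N}{\pi a_*}},\qquad\Lambda_b:=\frac1{2\pi}\sqrt{\tfrac12m_{\rm B}m_{\rm F}\log_+(\ell^2/b^2)}+C_\epsilon\quad(b>0).$$

The key idea is to freeze the fermions and to smear them over cells that contain about $\epsilon^{-2}$ of them. The bosons then move in an external potential, so no de Finetti theorem is needed.

**Corollary 4.3.** *Uniformly in $M$, for every $\epsilon>0$ and $0<b<1$,*

$$\frac{2\pi}\mu\omega_0(N,M)\le\kappa\sqrt{4\pi N/a_*}+CN^{3/8}\log2N,\tag{4.3}$$

$$\frac{2\pi}\mu\omega_b(N,M)\le(1+\epsilon)\kappa\sqrt\beta+C_\epsilon\log2N.\tag{4.4}$$

*Proof.* Choose $J\le C\log(2N/\epsilon)$ so that the last term in (4.2) is at most $1/t$. For $b=0$, take $\epsilon=\epsilon_0N^{-1/8}$ and apply Proposition 4.1.

For $b>0$, we have $\log_+(\ell^2/b^2)\le2\beta+\log_+t+C_\epsilon\log2N$ and $e^{-t}\sqrt{\log_+t}\le1$. Apply Proposition 4.1 and rename $\epsilon$. ∎

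By (4.1) and (4.3), the upper bound on $\log|E_0|$ in Theorem 2.1 follows. With hard disks, (4.4) gives a bound that is polynomial in $N$. Section 7 improves it to a linear one.

## 5. Bounds for the off-diagonal terms

In this section, we prove Proposition 4.1. Fix a charge (3.4).

Let $\mathsf w$ be a Brownian path with generator $\Delta/2m_{\rm B}$ started at $z$, with expectation $\mathbf E_z$. Let $U_s$ be the Feynman–Kac propagator up to time $s$ of the other $N-1$ bosons, with hard cores among themselves and with $\mathsf w$. Its kernel lies between zero and that of $e^{-sT_{\rm B}}$. Set

$$\eta_z:=\eta(z;\cdot),\qquad\Phi_t:=e^{-tT_{\rm F}/2}U_{t/2}\eta_z .$$

Replace the hard cores by $V_k$, differentiate $\|\Phi_t\|^2$, and discard the nonnegative interaction with $\mathsf w$. Fatou's lemma then gives, for every path,

$$\int_0^\infty\langle\Phi_t,H_b\Phi_t\rangle\,dt\le\|\eta_z\|^2.\tag{5.1}$$

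We write $\rho^{\rm B}_\Theta$ and $\rho^{\rm F}_\Theta$ for the one-particle densities of a function $\Theta$.

**Step 1.** We first show that

$$|o_t[\xi]|\le\int dz\,\mathbf E_z\Big[\langle\Phi_t,\mathcal W_t\Phi_t\rangle+\|\rho^{\rm F}_{\Phi_t}\|_\infty+\|\rho^{\rm B}_{\Phi_t}\|_\infty\Big].\tag{5.2}$$

Let $A_\sigma:=e^{-tH_b/2}\tau_\sigma^*\xi_\sigma$, so that $o_t[\xi]=\sum_{\sigma\ne\sigma'}\langle A_\sigma,A_{\sigma'}\rangle$. Conditioning on the path of the first boson gives

$$A_{11}=(NM)^{-1/2}\int dz\,p^{\rm B}_{t/2}(x_1-z)\,p^{\rm F}_{t/2}(y_1-z)\,\mathbf E_z[\Phi_t\mid\mathsf w(t/2)=x_1].$$

Let $a_{11}$ be the same expression with $(NM)^{-1}$ in front and $|\Phi_t|^2$ in place of $\Phi_t$, and define $a_\sigma$ by symmetry. Write $\gamma_\sigma:=\gamma_t(x_i-y_j)$.

The Cauchy–Schwarz inequality gives $|A_\sigma|^2\le a_\sigma\gamma_\sigma$, and hence $2|A_\sigma A_{\sigma'}|\le a_\sigma\gamma_{\sigma'}+a_{\sigma'}\gamma_\sigma$. Therefore

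$$|o_t[\xi]|\le NM\int a_{11}\sum_{(i,j)\ne(1,1)}\gamma_t(x_i-y_j).$$

The terms with $i,j\ge2$ contribute the first term in (5.2). The terms with $i=1$ integrate $\rho^{\rm F}_{\Phi_t}$ against a probability density. The terms with $j=1$ do the same for $\rho^{\rm B}_{\Phi_t}$. This proves (5.2).

**Step 2.** We next bound the densities. Suppose that $\Theta$ lies in the spectral subspace $\{T_{\rm F}\le E\}$. Then every fermion has momentum $|p|^2\le2m_{\rm F}E$. The Pauli principle, applied at fixed boson positions, gives

$$\|\rho^{\rm F}_\Theta\|_\infty\le CE\|\Theta\|^2,\qquad\langle\Theta,\mathcal W_t\Theta\rangle+\|\tau\Theta\|^2\le CNE\|\Theta\|^2.\tag{5.3}$$

Let $P_k:=\mathbf 1(2^{k-1}<T_{\rm F}\le2^k)$ for $k\in\mathbb Z$. These projections commute with $U_s$. Since $\|\rho^{\rm F}_\Theta\|_\infty^{1/2}$ is a seminorm in $\Theta$,

$$\int_0^\infty\|\rho^{\rm F}_{\Phi_t}\|_\infty dt\le C\int_0^\infty\Big(\sum_k2^{k/2}e^{-2^{k-2}t}\|P_k\eta_z\|\Big)^2dt\le C\sum_{k,l}2^{-|k-l|/2}\|P_k\eta_z\|\|P_l\eta_z\|\le C\|\eta_z\|^2.\tag{5.4}$$

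For the bosons, let $\bar\eta(X):=\|\eta_z(X,\cdot)\|_2$. Then $\rho^{\rm B}_{\Phi_t}$ is dominated by the density of $e^{-tT_{\rm B}/2}\bar\eta$. If $\Theta$ lies in $\{T_{\rm B}\le E\}$, the Cauchy–Schwarz inequality in each momentum variable gives

$$\|\rho^{\rm B}_\Theta\|_\infty\le\int_{|p|^2\le2m_{\rm B}E}\frac{(2\pi)^{-2}\,dp}{|p|^2/2m_{\rm B}+E/N}\;\langle\Theta,(T_{\rm B}+E)\Theta\rangle\le CE\log(2N)\|\Theta\|^2 .$$

The argument in (5.4), with $T_{\rm B}$ in place of $T_{\rm F}$, now yields

$$\int_0^\infty\|\rho^{\rm B}_{\Phi_t}\|_\infty\,dt\le C\log(2N)\|\eta_z\|^2.\tag{5.5}$$

**Step 3.** It remains to treat the first term in (5.2). Let $\vartheta:=1/(N\Lambda)$, and split $\Phi_t=\Phi_t^<+\Phi_t^>$ with $\Phi_t^<:=\mathbf 1(T_{\rm F}\le\vartheta/t)\Phi_t$. Then

$$\langle\Phi_t,\mathcal W_t\Phi_t\rangle\le(1+\Lambda^{-1})\langle\Phi^>_t,\mathcal W_t\Phi^>_t\rangle+2\Lambda\langle\Phi^<_t,\mathcal W_t\Phi^<_t\rangle .$$

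By (5.3),

$$\int_0^\infty\langle\Phi^<_t,\mathcal W_t\Phi^<_t\rangle\,dt\le CN\int_0^\infty\Big(\sum_{2^{k-1}<\vartheta/t}2^{k/2}\|P_k\eta_z\|\Big)^2dt\le CN\vartheta\|\eta_z\|^2 .$$

Since $T_{\rm F}$ commutes with $H_b$, the hypothesis and (5.1) give

$$\int_0^\infty e^{-t}\langle\Phi^>_t,\mathcal W_t\Phi^>_t\rangle\,dt\le\Lambda\|\eta_z\|^2+\int_0^\infty\|\Phi_t^>\|^2\frac{dt}t\le\Big(\Lambda+\int_\vartheta^\infty e^{-s}\frac{ds}s\Big)\|\eta_z\|^2 .$$

The last integral is at most $1+\log(N\Lambda)$. Combining these bounds with (5.2), (5.4), and (5.5), and integrating over $z$, proves Proposition 4.1. ∎

## 6. Proof of the mean-field inequality

In this section, we prove Proposition 4.2. Set $K:=\lceil\epsilon^{-2}\rceil$. The covering below is a variant of the ones in [LNP, Na]. It is built from the particle configuration rather than from the one-particle density.

**Step 1. Cells for the fermions.** Fix $Y$ with distinct entries. Start from the grid of squares of side $\ell$, and divide a square into four whenever it contains more than $K$ fermions. The final squares are called cells. A cell $Q$ contains $n_Q\le K$ fermions.

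Let $\sum^*$ denote the sum over cells of side smaller than $\ell$, and set

$$\rho_Y:={\sum}^*\frac{n_Q}{|Q|}\mathbf 1_Q .$$

Call a divided square terminal if none of its children is divided. Every divided square contains a terminal one, and every terminal square has a child with more than $K/4$ fermions. Summing a geometric series over ancestors gives

$${\sum}^*\frac1{|Q|}\le16\sum_{P\text{ divided}}\frac1{|P|}\le\frac{64}3\sum_{P\text{ terminal}}\frac1{|P|}\le\frac C{K^2}\|\rho_Y\|_2^2.\tag{6.1}$$

In particular, $\sum^*n_Q^{3/2}/|Q|\le C\epsilon\|\rho_Y\|_2^2$.

Moving each fermion within its own cell does not change the partition. Thus, up to a null set, the fermion configuration space is a disjoint union of products of cells, and $\rho_Y$ is constant on each product. On such a product, the wave function is antisymmetric in the variables that share a cell. Neumann bracketing and (3.11) give, for small $\epsilon$, the form inequality

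$$\frac\pi{m_{\rm F}}\|\rho_Y\|_2^2\le(1+C\epsilon)T_{\rm F}.\tag{6.2}$$

**Step 2. Smearing.** Let $t':=(1+\epsilon)t$. We claim that, as forms in one boson variable,

$$\sum_j\gamma_t(x-y_j)\le(1+C\epsilon)(\gamma_{t'}*\rho_Y)(x)+C\epsilon^{-3}J(-\Delta_x)+CK\ell^{-2}.\tag{6.3}$$

For $u\in H^1(\mathbb R^2)$, put $v:=(\gamma_{t'}*|u|^2)^{1/2}$. Then $\|v\|_2=\|u\|_2$ and $\|\nabla v\|_2\le\|\nabla u\|_2$.

Let $r:=2^{-J}\ell=\epsilon\sqrt{t/\mu}$. If $|y-y'|\le\sqrt2r$, then

$$|x-y'|^2\le(1+\epsilon)|x-y|^2+2(1+\epsilon^{-1})r^2,$$

and hence $\gamma_t(x-y)\le e^{3\epsilon}\gamma_{t'}(x-y')$.

Let $Q$ be the cell of $y_j$. Let $S$ be the dyadic square of side $r$ containing $y_j$, or $S=Q$ if $Q$ is smaller. Writing $[\,\cdot\,]_S$ for the average over $S$, we obtain

$$(\gamma_t*|u|^2)(y_j)\le e^{3\epsilon}[v^2]_S .$$

Join $Q=Q_0\supset\dots\supset Q_k=S$ by dyadic squares, with $k\le J$. The Poincaré inequality gives

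$$|[v]_S-[v]_Q|\le C\int_Q|\nabla v|\sum_{i<k}|Q_i|^{-1/2}\mathbf 1_{Q_i}\le C\sqrt J\,\|\nabla v\|_{L^2(Q)} .$$

It also gives $[v^2]_S^{1/2}\le[v]_S+C\|\nabla v\|_{L^2(S)}$. Hence

$$[v^2]_S\le(1+\epsilon)[v^2]_Q+C\epsilon^{-1}J\|\nabla v\|^2_{L^2(Q)} .$$

Now sum over $j$, using $n_Q\le K$. In the first term, the cells of side $\ell$ contribute at most $K\ell^{-2}\|u\|_2^2$. The other cells contribute $\int\rho_Yv^2=\int(\gamma_{t'}*\rho_Y)|u|^2$. This proves (6.3).

**Step 3. The bosons.** Let $H_b^{\rm B}$ be the boson part of $H_b$. We claim that

$$\sum_i\rho_Y(x_i)\le(1+C\epsilon)\Lambda_b\Big(H_b^{\rm B}+\frac\pi{m_{\rm F}}\|\rho_Y\|_2^2\Big).\tag{6.4}$$

For $b=0$, this follows by summing the one-particle bound

$$\int\rho_Y|u|^2\le\sqrt{\frac2{a_*}}\|\rho_Y\|_2\|u\|_2\|\nabla u\|_2\le\Lambda_0\Big(\frac{\|\nabla u\|_2^2}{2m_{\rm B}}+\frac{\pi\|\rho_Y\|_2^2}{Nm_{\rm F}}\|u\|_2^2\Big),$$

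which is a consequence of (2.1).

For $b>0$, let $k_Q$ be the number of bosons in $Q$, and let $k_0:=C\mathcal L^{1/5}$ be as in (3.12). The left-hand side of (6.4) equals $\sum^*n_Qk_Q/|Q|$, and

$$n_Qk_Q\le Kk_0+\frac1{2\pi}\sqrt{\frac{m_{\rm B}m_{\rm F}\mathcal L}{2(1-\epsilon)}}\Big(\frac{\pi n_Q^2}{m_{\rm F}}+\frac{2\pi(1-\epsilon)}{m_{\rm B}\mathcal L}(k_Q-k_0)_+^2\Big).$$

Divide by $|Q|$ and sum. The last term is controlled by Neumann bracketing and (3.12). By (6.1), the first term contributes at most $Ck_0\|\rho_Y\|_2^2$, and $k_0\le\epsilon\sqrt{\mathcal L}+C_\epsilon$. This proves (6.4).

By translation invariance, the left-hand side of (6.4) may be replaced by $\sum_i(\gamma_{t'}*\rho_Y)(x_i)$. Summing (6.3) over the bosons and applying (6.4) and (6.2) gives (4.2). ∎

## 7. Stability of the hard-disk mixture

In this section, we prove the upper bound on $\mathfrak e(b)$ in Theorem 2.3. By monotonicity in $b$, we may assume that $b$ is small.

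The plan is to localize into squares whose size is set by the unknown energy per particle. Squares with few bosons are covered by (4.4). Squares with many bosons turn out to have positive energy.

Set

$$W:=b^{-2}\sum_{i,j}\mathbf 1(|x_i-y_j|\le b/2).$$

An *$\ell$-cluster* is a normalized admissible function of $n\ge1$ bosons and $m\ge1$ fermions in the form domain that vanishes outside $\Omega_b$ and has all its particles in one square of side $3\ell$.

### 7.1. Clusters at weak coupling

**Lemma 7.1.** *Let $\Psi$ be an $\ell$-cluster with $\ell\le1$, and set $A:=\mathcal F^{-\beta^2}[\Psi]+(n+m)\ell^{-2}$. Then $\langle\Psi,W\Psi\rangle\le C\beta A$. If $n\ge\beta^{13}$, then also $A\ge c\beta^{12}(n+m)\ell^{-2}$.*

*Proof.* Packing gives $n\le Cb^{-2}$, so $\omega_b\le C\beta$ by (4.4). Take $\lambda:=(n+m)\ell^{-2}$ and $\lambda':=\lambda b^{-2}$. By (3.9),

$$A\ge\|(H_b+\lambda)^{1/2}\Phi_\lambda\|^2+c\beta^2\|\xi\|^2 .$$

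Together with (3.10), this shows that $\Phi:=\Phi_{\lambda'}$ satisfies

$$\|(H_b+\lambda)^{1/2}\Phi\|^2+\lambda'\|\Psi-\Phi\|^2\le CA.\tag{7.1}$$

On $\Omega_b$ we have $W\le mb^{-2}\le\lambda'$. We also have $W\le C\mathcal W_{b^2}\le C\beta(H_b+\lambda)$. The latter follows from (4.2) with $\epsilon=\epsilon_0$ and the smallest $J$ for which the grid there has mesh at least one. Applying these bounds to $\Psi-\Phi$ and to $\Phi$, respectively, proves the first claim.

Let $n\ge\beta^{13}$. If $\|\Psi-\Phi\|\ge1/2$, then (7.1) gives $A\ge c\lambda b^{-2}$, which suffices. Otherwise, $\Phi$ has norm at least $1/2$ on the set where all particles lie in the square. The Neumann energy on this set is at least $c\beta^{12}(n+m)\ell^{-2}$, by (3.12) if $m\le n$ and by (3.11) if $m>n$. Now use (7.1) again. ∎

### 7.2. Localization without separating dimers

A product partition of unity would assign a boson and a fermion in contact to different squares, and their interaction cannot be dropped. We therefore let each fermion copy the label of a boson next to it. As in [CLY], we average over the position of the grid.

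**Lemma 7.2.** *There is a constant $C_1$ with the following property. Let $\beta^5b\le\ell\le1$ and $\mathcal X\ge0$. Suppose that every $\ell$-cluster with $n\le N$ and $m\le M$ satisfies*

$$\mathcal F^0[\Psi]-C_1\beta^{-4}\langle\Psi,W\Psi\rangle\ge-\mathcal X(n+m).$$

*Then $E_b(N,M)\ge-(\mathcal X+C\beta^8\ell^{-2})(N+M)$.*

*Proof.* Let $w:=\beta^{-4}\ell$, and fix a grid of mesh $\ell$. Choose smooth functions $\chi_k\ge0$, $k\in\mathbb Z^2$, with $\sum_k\chi_k^2=1$ and $|\nabla\chi_k|\le C/w$, such that $\chi_k$ is supported within distance $w$ of the $k$-th square. At most four of them are nonzero at any point. We regard $\chi(y)=(\chi_k(y))_k$ as a unit vector in $\ell^2(\mathbb Z^2)$, whose standard basis is $(\delta_k)$.

Let $0\le\zeta\le1$ be smooth, equal to one for $|x|\le1/4$, and supported in $|x|<1/2$. Put $\zeta_i(y):=\zeta((y-x_i)/b)$. Given boson labels $\mathbf k=(k_i)$, define

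$$\tilde f(y):=\prod_i(1-\zeta_i(y))\,\chi(y)+\sum_i\zeta_i(y)\delta_{k_i},\qquad f:=\tilde f/|\tilde f| .$$

On $\Omega_b$, at most one $\zeta_i(y)$ is nonzero, and $2^{-1/2}\le|\tilde f|\le1$.

For a normalized admissible $\Psi$ vanishing outside $\Omega_b$, and fermion labels $\mathbf l=(l_j)$, set

$$\Psi_{\mathbf k,\mathbf l}:=\Psi\prod_i\chi_{k_i}(x_i)\prod_jf_{l_j}(y_j).$$

The squares of these multipliers sum to one. Since $\chi$ and $f$ are real unit vectors, there are no cross terms in the localization error. Moreover, $\delta_{k_i}=\chi(y)$ on the support of $\zeta_i$ whenever $\chi_{k_i}(x_i)\neq0$ and $x_i$ is farther than $2w$ from the grid lines. Hence (3.7) gives

$$\sum_{\mathbf k,\mathbf l}\mathcal F^0[\Psi_{\mathbf k,\mathbf l}]\le\mathcal F^0[\Psi]+Cw^{-2}(N+M)+C\langle\Psi,W'\Psi\rangle,$$

where $W'$ consists of the terms of $W$ with $x_i$ within $2w$ of the grid lines. By averaging, some translate of the grid satisfies $\langle\Psi,W'\Psi\rangle\le C\beta^{-4}\langle\Psi,W\Psi\rangle$.

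Suppose that $|x_i-y_j|\le b/2$. Some $k$ has $\chi_k(x_i)\ge1/2$, and then $\chi_k(y_j)\ge1/4$, because $w\ge\beta b$. Also, $f_{k_i}(y_j)\ge\chi_{k_i}(y_j)$. The labels with $k_i=l_j$ therefore carry weight at least $1/64$. Consequently,

$$\langle\Psi,W\Psi\rangle\le64\sum_{\mathbf k,\mathbf l}\langle\Psi_{\mathbf k,\mathbf l},W_{\mathbf k,\mathbf l}\Psi_{\mathbf k,\mathbf l}\rangle,$$

where $W_{\mathbf k,\mathbf l}$ retains only the pairs with equal labels.

Finally, $\Psi_{\mathbf k,\mathbf l}$ vanishes when $k_i\ne l_j$ and $|x_i-y_j|\le b/4$. By Section 3.2, its energy is a sum over the groups of particles with equal labels. In the variables of each group it is admissible, vanishes on the hard cores, and is supported in a square of side $3\ell$. Groups containing only one species have nonnegative energy. Applying the hypothesis to the other groups completes the proof. ∎

### 7.3. Completion of the proof

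Fix $\epsilon>0$ and $n_*\ge2$. Let $\mathfrak e_*$ be the maximum of $|E_b(N,M)|/(N+M)$ over $N+M\le n_*$. It is finite by (4.1). We bound it independently of $n_*$, and we may assume that $\mathfrak e_*\ge\beta^9$. Set

$$\ell:=\max\big(\beta^{9/2}\mathfrak e_*^{-1/2},\ \beta^5b\big),\qquad\theta:=(1+\beta^2)^{-1}.$$

By (3.5), $\mathcal F^0=(1-\theta)\mathcal F^1+\theta\mathcal F^{-\beta^2}$. For an $\ell$-cluster with $n+m\le n_*$, the first part of Lemma 7.1 gives

$$\mathcal F^0[\Psi]-C_1\beta^{-4}\langle\Psi,W\Psi\rangle\ge(1-\theta)\mathcal F^1[\Psi]+\tfrac12\theta A-(n+m)\ell^{-2},$$

where $A\geq0$. There are two cases.

*Few bosons.* If $n<\beta^{13}$, then (4.1) and (4.4) give

$$\mathcal F^1[\Psi]\ge-\mathcal X_0,\qquad\mathcal X_0:=\exp\big((1+\epsilon)\kappa\sqrt\beta+C_\epsilon\log\beta\big).$$

*Many bosons.* If $n\ge\beta^{13}$, then packing excludes $\ell=\beta^5b$. Thus $\ell^{-2}=\beta^{-9}\mathfrak e_*$, and Lemma 7.1 gives $\theta A\ge c\beta\,\mathfrak e_*(n+m)$. On the other hand, (3.5) and monotonicity in $b$ give

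$$\mathcal F^1[\Psi]\ge eE_{b\sqrt e}(n,m)\ge eE_b(n,m)\ge-e\,\mathfrak e_*(n+m).$$

Hence $(1-\theta)\mathcal F^1[\Psi]+\frac12\theta A\ge0$ when $b$ is small.

Lemma 7.2 therefore applies with $\mathcal X=\mathcal X_0+\ell^{-2}$. It yields

$$\mathfrak e_*\le\mathcal X_0+C\beta^8\ell^{-2}\le\mathcal X_0+C\beta^{-1}\mathfrak e_* ,$$

so $\mathfrak e_*\le2\mathcal X_0$. Letting $n_*\to\infty$, we conclude that $\mathfrak e(b)<\infty$ and

$$\limsup_{b\to0}\beta^{-1/2}\log\mathfrak e(b)\le\kappa.\tag{7.2}$$

## 8. Trial states

Let $u$ be the Townes soliton, normalized in $L^2$. Throughout this section, $N$ is large.

### 8.1. Product states

**Lemma 8.1.** *Let $1\le s\le N$ and $0<g\le1$. There are $M\le\lceil s\rceil$ and a normalized function $\Psi_0$ in the spectral subspace $\{H_0\le N^4\}$ such that*

$$\langle\Psi_0,H_0\Psi_0\rangle-g\|\tau\Psi_0\|^2\le\frac{N\|\nabla u\|_2^2}{2m_{\rm B}}+\Big(\frac{\pi s^2}{m_{\rm F}}-gNs\Big)\|u\|_4^4+C(s^{5/3}+gNs^{2/3}).\tag{8.1}$$

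*Here $\Psi_0$ is $u_N^{\otimes N}$ times a Slater determinant of $M$ orbitals, and $u_N\to u$ in $H^1$.*

*Proof.* Let $u_N$ be the normalized projection of $u$ onto momenta $|p|\le N$. Then $\||u_N|^2-u^2\|_1\le C/N$ and $\|\nabla u_N\|_2^2\le\|\nabla u\|_2^2+CN^{-2}$.

For the fermions, we use coherent states as in [L]. Fix a real, even, normalized Schwartz function $\varphi$ with compactly supported Fourier transform. Put $\varphi_s(y):=s^{1/3}\varphi(s^{1/3}y)$, $\rho:=su^2$, and

$$\Pi:=\frac1{(2\pi)^2}\iint_{|p|^2\le4\pi\rho(z)}|f_{p,z}\rangle\langle f_{p,z}|\,dp\,dz,\qquad f_{p,z}(y):=e^{ip\cdot y}\varphi_s(y-z).$$

Then $0\le\Pi\le1$ and $\operatorname{Tr}\Pi=s$. The density of $\Pi$ is $\rho*\varphi_s^2$, which differs from $\rho$ by at most $Cs^{2/3}$ in $L^1$. Moreover,

$$\operatorname{Tr}(-\Delta\Pi)=2\pi\|\rho\|_2^2+s^{5/3}\|\nabla\varphi\|_2^2 .$$

Thus (8.1) holds with $\Pi$ as the one-particle density matrix of the fermions.

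The left-hand side of (8.1) is affine in $\Pi$. We may therefore replace $\Pi$ by the projection onto at most $\lceil s\rceil$ of its eigenfunctions, at a cost of at most one. These eigenfunctions have momenta at most $C\sqrt N$, so $H_0\le CN^3$ on the resulting state. ∎

We apply the lemma only when the right-hand side of (8.1) is negative, so that $M\ge1$.

### 8.2. Adding the contact singularity

**Lemma 8.2.** *There is a constant $C_0$ with the following property. Let $0\le L\le N$ and $g:=(\mu L/2\pi+C_0\log N)^{-1}$. Let $\Psi_0$ be as in Lemma 8.1, and set*

$$\lambda:=N^{12},\qquad\xi:=\tau\Psi_0,\qquad\Psi:=\Psi_0+gG_\lambda\tau^*\xi .$$

*Then $\|\Psi\|\le2$ and*

$$\mathcal F^{-L}[\Psi]\le\langle\Psi_0,H_0\Psi_0\rangle-g\|\xi\|^2+1.\tag{8.2}$$

*Proof.* By (5.3), $\|\xi\|^2\le CN^5$. By (3.1), $\|G_\lambda\tau^*_\sigma\xi_\sigma\|^2\le C\|\xi_\sigma\|^2/\lambda$. Hence $\|\Psi-\Psi_0\|^2\le CN^{-5}$.

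Each $\xi_\sigma$ lies in the spectral subspace $\{h\le N^4\}$. By (5.2)–(5.5) with $b=0$, the second sum in (3.2) is at most $(C\log N+CN^5/\lambda)\|\xi\|^2$ in absolute value. Thus $\Gamma_\lambda[\xi]\le g^{-1}\|\xi\|^2$ for $\alpha=-L$, if $C_0$ is large.

Now (3.3) gives

$$\mathcal F^{-L}[\Psi]\le\langle\Psi_0,H_0\Psi_0\rangle-2g\operatorname{Re}\langle\tau\lambda G_\lambda\Psi_0,\xi\rangle+g\|\xi\|^2 .$$

Since $\|\lambda G_\lambda\Psi_0-\Psi_0\|\le N^4/\lambda$, (5.3) shows that $\langle\tau\lambda G_\lambda\Psi_0,\xi\rangle=\|\xi\|^2+O(N^{-3})$. This proves (8.2). ∎

*Proof of Theorem 2.1.* Take $s=M_N$. Equality in (2.1) gives

$$\frac{N\|\nabla u\|_2^2}{2m_{\rm B}}=\frac{\pi s^2}{m_{\rm F}}\|u\|_4^4=\frac{Ns}{2\Lambda_0}\|u\|_4^4 .$$

Choose $L$ so that $g^{-1}=\Lambda_0-C_2N^{1/3}$. The right-hand side of (8.1) is then

$$Ns\|u\|_4^4(\Lambda_0^{-1}-g)+O(N^{5/6}),$$

which is at most $-5$ if $C_2$ is large. By Lemma 8.2, $E_0^{-L}(N,M)\le-1$ for some $M\le\lceil M_N\rceil$.

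By (3.5) and (3.8), $E_0(N,M)\le-e^L$ for all $M\ge M_N$. Here $L=\kappa\sqrt{4\pi N/a_*}-O(N^{1/3})$. Together with (4.1) and (4.3), this proves the theorem. ∎

### 8.3. Adding the hard disks

*Proof of Theorem 2.3.* Fix $0<\delta<1$, and set

$$N:=\lceil\beta^2\rceil,\qquad L:=(1-\delta)\kappa\sqrt\beta,\qquad b':=be^{L/2}.$$

Let $g$ and $\Psi$ be as in Lemma 8.2, with $s:=m_{\rm F}gN/2\pi$. We have

$$g^2=(1+o(1))\frac{4\pi^2}{(1-\delta)^2m_{\rm B}m_{\rm F}\beta}.$$

The first and last terms on the right-hand side of (8.1) are $O(\beta^{5/2})=o(N^2/\beta)$. Hence

$$\mathcal F^{-L}[\Psi]\le-\big((1-\delta)^{-2}+o(1)\big)\frac{\pi N^2\|u\|_4^4}{m_{\rm B}\beta}.\tag{8.3}$$

**Step 1.** We bound the distribution of $x_1-x_2$. For a function $\Theta$, let $\varrho_\Theta$ be the supremum of the density of $x_1-x_2$ under $|\Theta|^2$. Then $\varrho_{\Psi_0}\le\|u_N\|_4^4$.

For each $\sigma$, at least one of the first two bosons does not belong to $\sigma$. Both $\xi_\sigma$ and $G_\lambda\tau_\sigma^*\xi_\sigma$ have momentum at most $CN^2$ in that variable. Bernstein's inequality therefore gives $\varrho_\Theta\le CN^4\|\Theta\|^2$ for these functions. It follows that $\varrho_{\Psi-\Psi_0}\le C/N$, and so

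$$\varrho_\Psi\le\|u\|_4^4+o(1).$$

**Step 2.** We insert a correlation factor, in the manner of Dyson [Dy]. Let $R:=N^{-C_3}$, with $C_3$ to be chosen. Let $f(r):=\log(r/2b')/\log(R/2b')$ for $2b'\le r\le R$, extended by $0$ and $1$. Let $\chi$ be the convolution of $f(\min_{i<l}|x_i-x_l|)$ with a radial mollifier of radius $b'/2$ in $\mathbb R^{2N}$.

Then $\chi=0$ outside $\Omega_{b'}$, and $\chi=1$ on $\Omega_{2R}$. By Jensen's inequality,

$$\int|\nabla\chi|_m^2|\Psi|^2\le\frac1{m_{\rm B}}\binom N2\frac{2\pi\varrho_\Psi}{\log(R/2b')}\le(1+o(1))\frac{\pi N^2\|u\|_4^4}{m_{\rm B}\beta}.\tag{8.4}$$

The function $\Psi':=(1-\chi^2)\Psi$ has charge $\xi'=g(1-\chi^2)\xi$. By Step 1, $\|\Psi'\|+\|\xi'\|\le N^CR$. Polarizing (3.3) gives

$$\mathcal F^{-L}[\Psi',\Psi]=\langle\Psi',(H_0+\lambda)\Psi_0-\lambda\Psi\rangle+\langle\xi',g\Gamma_\lambda\xi-\xi\rangle .$$

By (4.3) and the spectral support of $\xi$, the second entries have norm at most $N^C$. Thus $|\mathcal F^{-L}[\Psi',\Psi]|\le1$ if $C_3$ is large.

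**Step 3.** Combining (3.6), (8.3), and (8.4), we find that $\mathcal F^{-L}[\chi\Psi]\to-\infty$ as $b\to0$, while $\|\chi\Psi\|\le2$. Hence $E^{-L}_{b'}(N,M)\le-1$ for some $M\le N$. By (3.5) and (3.8), $E_b(N,N)\le-e^L$.

By (3.8) and Fekete's lemma, the thermodynamic limit exists and equals its supremum over particle numbers. Therefore

$$\mathfrak e(b)\ge\lim_{n\to\infty}\frac{|E_b(n,n)|}{2n}\ge\frac{e^{(1-\delta)\kappa\sqrt\beta}}{2\lceil\beta^2\rceil}.$$

Since $\delta$ is arbitrary, this and (7.2) prove the theorem. ∎

## 9. Soft repulsion

In this section, we prove Theorem 2.2. Let $M=N$, $\alpha=0$, and $E:=E_0(N,N)$. Since $v\ge0$, we have $E^v\ge E$.

By (3.3), $E\ge-\lambda$ holds if and only if $\Gamma_\lambda\ge0$ on charges of the form (3.4). A dilation transforms $\Gamma_\lambda$ into $\Gamma_1+\frac\mu{2\pi}\log\lambda$. Hence

$$\inf_{\|\xi\|=1}\Gamma_\lambda[\xi]=\frac\mu{2\pi}\log\frac\lambda{|E|}.$$

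For bosons, this relation appears in [FS, LW].

Take $\lambda:=e^{-1/N}|E|$ and a unit charge with $\Gamma_\lambda[\xi]\le-c/N$. Set $\Psi:=G_\lambda\tau^*\xi$. By the fractional Hardy inequality $|x|^{-s}\le C(-\Delta)^{s/2}$ on $\mathbb R^2$ [He], the total repulsion $V$ satisfies $V\le CN^2(H_0+\lambda)^{s/2}$. By (3.1),

$$\|(H_0+\lambda)^{s/4}G_\lambda\tau_\sigma^*\xi_\sigma\|^2\le C\int_0^\infty t^{-s/2}e^{-\lambda t}\,dt\,\|\xi_\sigma\|^2\le C\lambda^{s/2-1}\|\xi_\sigma\|^2 .$$

Consequently,

$$\mathcal F^0[\Psi]+\langle\Psi,V\Psi\rangle+\lambda\|\Psi\|^2\le-\frac cN+CN^4\lambda^{s/2-1}.$$

By Theorem 2.1, the right-hand side is negative for large $N$. Thus $E\le E^v\le e^{-1/N}E$, which proves the theorem. ∎
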